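\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Mixing of a Constrained Ising Process: A Short Proof]{Mixing of a
Constrained Ising Process on the Two-Dimensional Torus: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pillai and Smith proved that the kinetically constrained Ising process on the
two-dimensional torus with $n$ sites and density $c/n$ has mixing time between
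orders $n^3$ and $n^3\log(n)^{14}$. We give a short, elementary proof, with
exponent $3$ in place of $14$. The upper bound comes from one Poincar\'e
inequality, in which each configuration is weighted by its number of particles.
In a separate final section we apply the same inequality in smaller boxes and
show that the mixing time has order exactly $n^3\log(n)$, as Pillai and Smith
conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Fredrickson and Andersen \cite{FA84} proposed kinetically constrained Ising
processes (KCIP) as models of glassy dynamics. In the simplest one, known as
FA1f, a site can be refreshed only while one of its neighbours holds a particle.
Aldous \cite{Ald} asked how quickly this process mixes when the expected number
of particles stays bounded as the graph grows. The main difficulty is that the
process may start from a crowded configuration, very far from equilibrium.

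We now define the process. Let $V=\mathbb{Z}_L^2$ be the torus with its
nearest-neighbour edges, let $n=L^2$, and set $p=c/n$ for a fixed $0<c<\infty$.
We take $L\ge2$ and $n>c$. A configuration is identified with its set of occupied
sites, and the state space $\Omega$ consists of the nonempty subsets of $V$. Write
$x\sim A$ if the site $x$ has a neighbour in $A$. To take a step from $A$, choose
$x\in V$ uniformly. If $x\sim A$, make $x$ occupied with probability $p$ and empty
with probability $1-p$. Otherwise do nothing. The resulting kernel $P$ is
irreducible, aperiodic and reversible with respect to
\[
\pi(A)=\frac{p^{|A|}(1-p)^{n-|A|}}{1-(1-p)^n},\qquad A\in\Omega .
\]
Its mixing time is
\[
\tmix=\min\Big\{t>0:\ \max_{A\in\Omega}\|P^t(A,\cdot)-\pi\|_{\TV}<\tfrac14\Big\}.
\]

Our goal is a short proof of the following result. It contains the main theorem
of Pillai and Smith \cite{PS19}, which has $\log(n)^{14}$ in the upper bound.

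\begin{thm}[Mixing on the Two-Dimensional Torus]\label{ThmMain}
There are constants $0<C_1,C_2<\infty$, depending only on $c$, such that
\[
C_1n^3\le\tmix\le C_2\,n^3\log(n)^3 .
\]
\end{thm}

One further page of argument gives the order conjectured in Remark 1.1 of
\cite{PS19}. That page is not needed for Theorem \ref{ThmMain}.

\begin{thm}[Exact Order of the Mixing Time]\label{ThmSharp}
There are constants $0<C_1,C_2<\infty$, depending only on $c$, such that
\[
C_1n^3\log(n)\le\tmix\le C_2\,n^3\log(n).
\]
\end{thm}

We quote only two textbook results, each stated where it is used. The lower bounds
use the fact that the relaxation time bounds the mixing time from below, and the
upper bound in Theorem \ref{ThmSharp} uses the Efron--Stein inequality.

\subsection{Related Work}

Pillai and Smith treated tori of dimension $d\ge3$ in \cite{PS17} and $d=2$ in
\cite{PS19}. They derive a drift condition from coalescing random walks, study the
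traces of the chain at fixed particle number through a series of comparisons, and
join these estimates with decomposition theorems.

The closest work to ours, and the simplest earlier proof we know, is by Hartarsky,
Martinelli and Toninelli \cite{HMT}. Their Corollary 3.2 is the continuous-time
form of the upper bound in Theorem \ref{ThmMain}. They obtain it from a log-Sobolev
inequality for an auxiliary coalescing and branching exclusion process. After
splitting the entropy according to the number of particles, they use four
ingredients: the comparison theorem of Alon and Kozma \cite{AK}, the log-Sobolev
inequality of Lee and Yau \cite{LY}, a log-Sobolev inequality for a
birth-and-death chain, and an effective resistance estimate. We borrow the last of
these from Section 4.1 of \cite{HMT}; it appears below as Inequality
\eqref{EqOneParticle}. Our simplification is to show that this estimate is enough
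by itself, so that the entropy decomposition and the other three ingredients can
be dropped. Moving a particle by a birth followed by a death is a standard device;
see \cite{CMRT,HMT}.

The lower bound in Theorem \ref{ThmSharp} is due to Shapira
\cite[Theorem 1.3]{Sha}, and our test function is an explicit version of his.
Section \ref{SecDecay} is a form of the standard argument that turns Nash or
super-Poincar\'e inequalities into convergence rates \cite{DSC,Wang,GMT}. Obtaining
such inequalities from a growing weight and a local bound is a known strategy
\cite{CGWW}. Tensorizing over boxes conditioned to be occupied, as we do in Section
\ref{SecSharp}, was used for FA1f in \cite{BCMRT}. To our knowledge, the upper
bound in Theorem \ref{ThmSharp} is new.

\subsection{General Notation}

The letter $C$ denotes a positive constant that depends only on $c$ and may change
from line to line. Since $1\le\tmix<\infty$ for each $n$, it is enough to prove
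both theorems for large $n$. We may therefore assume that $p\le\frac12$, so that
$(1-p)^n\ge e^{-2c}$, and that
\begin{equation}\label{EqMass}
\pi(A)\ge e^{-2c}p^{|A|}\ge 4n^{-2|A|}\qquad\text{for all }A\in\Omega .
\end{equation}
We write $A+x$ for $A\cup\{x\}$, which equals $A$ when $x\in A$. The expectation of
$f=f(A)$ under $\pi$ is $\pi[f]$, and $\pi[f;E]=\pi[f\mathbf 1_E]$. Each
transition is a birth or the reverse of one, so the Dirichlet form of $P$ is
\[
\cE(f)=\pi[f\,(I-P)f]
=\frac pn\sum_{A\in\Omega}\pi(A)\sum_{x\sim A}\big(f(A+x)-f(A)\big)^2 .
\]

\section{A Roadmap for the Proof}\label{SecRoadmap}

The upper bound in Theorem \ref{ThmMain} takes three steps.
\begin{itemize}
\item[\textbf{Step 1.}] By removing particles one at a time, we prove that
\[
\pi\big[\,|A|\,(f-\pi[f])^2\big]\le T\,\cE(f),\qquad T=Cn^3\log(n).
\]
See Proposition \ref{PropWeighted}.
\item[\textbf{Step 2.}] We show that an inequality of the form
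$\pi[h^2]\le\tau\cE(h)+\beta$ drives the squared $L^2$ distance to equilibrium
down to level $\beta$ at rate $1/\tau$. See Lemma \ref{LemDecay}.
\item[\textbf{Step 3.}] We split $\Omega$ according to whether $|A|\ge k$. Step 1
and Inequality \eqref{EqMass} then give such an inequality with $\tau=T/k$ and
$\beta=n^{2(k-1)}$. Letting $k$ run from $n$ down to $1$ takes total time of order
$\sum_k (T/k)\log(n)$. See Section \ref{SecProof}.
\end{itemize}

The key point is the weight $|A|$. Without it, Step 1 is a spectral gap estimate,
and the usual mixing bound loses the factor $\log(1/\min\pi)$, which is of order
$n\log(n)$. The weight says that configurations with $k$ particles relax $k$ times
faster. This offsets the fact that $\log(1/\pi(A))$ grows like $k\log(n)$ on those
configurations, and lets us treat all densities at once.

\section{Mixing at All Densities: A Weighted Poincar\'e Inequality}
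\label{SecWeighted}

A \emph{box} is a product $B\subset V$ of two intervals of $\mathbb{Z}_L$ whose
lengths are within a factor of $2$ of each other. Theorem \ref{ThmMain} needs only
$B=V$, but the proof is the same for every box. For $A\subset B$, put
\[
w(A)=\frac{p^{|A|}(1-p)^{|B|-|A|}}{1-(1-p)^{|B|}} .
\]
The restriction of $w$ to nonempty sets is a probability measure $\pi_B$. For a
function $f$ on these sets, define
\[
\cE_B(f)=\frac pn\sum_{\emptyset\ne A\subset B}\pi_B(A)
\sum_{x\in B,\ x\sim A}\big(f(A+x)-f(A)\big)^2 .
\]
Thus $\pi_V=\pi$ and $\cE_V=\cE$. Given the first occupied site in a fixed ordering
of $B$, each later site is occupied with probability $p$. Hence
\begin{equation}\label{EqMean}
\pi_B[\,|A|\,]\le1+p|B|\le1+c .
\end{equation}
The main result of this section is:

\begin{prop}[Weighted Poincar\'e Inequality]\label{PropWeighted}
There is a number $T$ with $n^3\le T\le Cn^3\log(n)$ such that, for every box $B$
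and every real function $f$ on the nonempty subsets of $B$,
\[
\pi_B\big[\,|A|\,(f-\pi_B[f])^2\big]\le\frac{|B|}{n}\,T\,\cE_B(f).
\]
\end{prop}

Before proving it, we recall the classical bound on effective resistances in a
planar grid.

\begin{lemma}[Resistance of a Box]\label{LemResistance}
There is a number $R\le C\log(n)$ such that, for every box $B$, every
$F:B\to\mathbb{R}$ and all $x,y\in B$,
\[
(F(x)-F(y))^2\le R\sum_{\{u,v\}\subset B,\ u\sim v}(F(u)-F(v))^2 .
\]
\end{lemma}

\begin{proof}
In this proof only, $\pi$ is the number $3.14\ldots$ Discarding any edges that wrap
around the torus, we may take $B$ to be the grid
$\{0,\dots,a-1\}\times\{0,\dots,b-1\}$. Its graph Laplacian has an orthonormal
eigenbasis $\phi_{jk}$, $0\le j<a$, $0\le k<b$, with $\phi_{jk}(x)$ proportional to
$\cos(\pi j(x_1+\frac12)/a)\cos(\pi k(x_2+\frac12)/b)$. We have
$\phi_{jk}^2\le4/(ab)$, and the eigenvalues satisfy
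\[
\mu_{jk}=4\sin^2\frac{\pi j}{2a}+4\sin^2\frac{\pi k}{2b}
\ge\frac{4j^2}{a^2}+\frac{4k^2}{b^2}\ge\frac{2(j^2+k^2)}{ab}.
\]
If $F=\sum\hat F_{jk}\phi_{jk}$, the sum over edges equals
$\sum\mu_{jk}\hat F_{jk}^2$. By Cauchy--Schwarz, the inequality holds with constant
\[
\sum_{(j,k)\ne(0,0)}\frac{(\phi_{jk}(x)-\phi_{jk}(y))^2}{\mu_{jk}}
\le\sum_{(j,k)\ne(0,0)}\frac{8}{j^2+k^2}\le C\log(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropWeighted}]
Fix a site $o\in B$. Let $g(A)=f(A)-f(\{o\})$ for $A\neq\emptyset$, and let
$g(\emptyset)=0$. For every $A\subset B$, set
\[
D(A)=\sum_{\{u,v\}\subset B,\ u\sim v}\big(g(A+u)-g(A+v)\big)^2 .
\]
The function $x\mapsto g(A+x)$ takes the value $g(A)$ somewhere in $B$: at any
point of $A$, or at $o$ if $A$ is empty. Lemma \ref{LemResistance} therefore gives
\begin{equation}\label{EqOneParticle}
g(A+x)^2\le2g(A)^2+2R\,D(A)\qquad\text{for all }x\in B .
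\end{equation}

We first sum this over sets of a given size. Let
\[
a_k=\sum_{|A|=k}w(A)g(A)^2,\qquad d_k=\sum_{|A|=k}w(A)D(A),\qquad
\theta=4p|B|\le4c .
\]
A set of size $k$ can be written as $A+x$ with $x\notin A$ in exactly $k$ ways, and
then $w(A+x)\le2p\,w(A)$. By \eqref{EqOneParticle},
\[
k\,a_k=\sum_{|A|=k-1}\ \sum_{x\in B\setminus A}w(A+x)\,g(A+x)^2
\le\theta\,(a_{k-1}+R\,d_{k-1}).
\]
Iterate this down to $a_0=0$. Since $(k-1)(k-2)\cdots(k-i)\ge i!$ for $i<k$, we get
\[
k\,a_k\le\theta R\sum_{i=0}^{k-1}\frac{\theta^i}{i!}\,d_{k-1-i}.
\]
Summing over $k$ gives
\begin{equation}\label{EqSummed}
\pi_B[\,|A|\,g^2]\le\theta e^{\theta}R\sum_{A\subset B}w(A)D(A).
\end{equation}

Next we bound the last sum by the Dirichlet form. For $u\sim v$, both $A+u$ and
$A+v$ lead to $A+u+v$ by at most one allowed birth, and
\[
\big(g(A+u)-g(A+v)\big)^2\le
2\big(g(A+u+v)-g(A+u)\big)^2+2\big(g(A+u+v)-g(A+v)\big)^2 .
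\]
For $u\in S\subset B$, the sets $A$ with $A+u=S$ are $S$ and $S\setminus\{u\}$.
Their total weight is $w(S)/p$. As each site has four neighbours,
\[
\sum_{A\subset B}w(A)D(A)\le\frac2p\sum_{\emptyset\neq S\subset B}w(S)
\sum_{u\in S}\ \sum_{v\in B,\ v\sim u}\big(f(S+v)-f(S)\big)^2
\le\frac{8n}{p^2}\,\cE_B(f).
\]
Together with \eqref{EqSummed} and $p=c/n$, this yields
\[
\pi_B[\,|A|\,g^2]\le\frac{32e^{4c}}{c}\,R\,n^3\,\frac{|B|}{n}\,\cE_B(f).
\]

It remains to recentre. We have $f-\pi_B[f]=g-\pi_B[g]$, and
$\pi_B[g]^2\le\pi_B[\,|A|\,g^2]$ because $|A|\ge1$. By \eqref{EqMean},
\[
\pi_B\big[\,|A|\,(f-\pi_B[f])^2\big]
\le2\pi_B[\,|A|\,g^2]+2(1+c)\,\pi_B[g]^2\le(4+2c)\,\pi_B[\,|A|\,g^2].\qedhere
\]
\end{proof}

\section{Mixing from Functional Inequalities: Decay of the $L^2$ Distance}
\label{SecDecay}

From now on, $T$ is the number in Proposition \ref{PropWeighted}.

\begin{defn}[Admissible Pairs]
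A pair $(\tau,\beta)$ with $\tau\ge1$ and $\beta\ge0$ is \emph{admissible} if
\[
\pi[h^2]\le\tau\,\cE(h)+\beta
\qquad\text{whenever }\pi[h]=0\text{ and }\pi[|h|]\le2 .
\]
\end{defn}

By Proposition \ref{PropWeighted} with $B=V$, the pair $(T,0)$ is admissible.

\begin{lemma}[Mixing from Admissible Pairs]\label{LemDecay}
Let $0\le b_1\le\dots\le b_{J+1}$ with $b_{J+1}\ge2n\log(n)$. If
$(\tau_k,e^{b_k})$ is admissible for each $1\le k\le J$, then
\[
\tmix\le\lceil T(b_1+3)\rceil+\sum_{k=1}^J\lceil\tau_k(1+b_{k+1}-b_k)\rceil .
\]
\end{lemma}

\begin{proof}
Fix a starting state $A_0$, and let $h_t=P^t(A_0,\cdot)/\pi-1$ and
$u_t=\pi[h_t^2]$. Then $\pi[h_t]=0$ and
$\pi[|h_t|]=2\|P^t(A_0,\cdot)-\pi\|_{\TV}\le2$. By reversibility, $h_{t+1}=Ph_t$.

The update at a fixed site is self-adjoint on $L^2(\pi)$. It is also idempotent,
since it does not change the neighbours of that site. Thus $P$ is an average of
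orthogonal projections, and its spectrum lies in $[0,1]$. It follows that
\[
u_t-u_{t+1}=\pi[h_t(I-P^2)h_t]\ge\cE(h_t).
\]
For an admissible pair $(\tau,\beta)$, this gives
$u_{t+1}-\beta\le(1-1/\tau)(u_t-\beta)$, and so
\begin{equation}\label{EqDecay}
u_{s+t}\le\beta+e^{-t/\tau}u_s\qquad\text{for all }s,t\ge0 .
\end{equation}

By \eqref{EqMass}, $u_0\le1/\pi(A_0)\le e^{b_{J+1}}$. If $u_s\le2e^{b_{k+1}}$, then
\eqref{EqDecay} gives $u_{s+t}\le2e^{b_k}$ for
$t=\lceil\tau_k(1+b_{k+1}-b_k)\rceil$. Apply this for $k=J,\dots,1$, and then use
the pair $(T,0)$ for $\lceil T(b_1+3)\rceil$ more steps. At the resulting time $t$
we have $u_t\le2e^{-3}<\frac14$. Hence
$\|P^t(A_0,\cdot)-\pi\|_{\TV}\le\frac12\sqrt{u_t}<\frac14$.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}

\subsection{The Upper Bound}

Suppose that $\pi[h]=0$ and $\pi[|h|]\le2$, and let $1\le k\le n$. Proposition
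\ref{PropWeighted} with $B=V$ gives
\[
\pi[h^2;\,|A|\ge k]\le\frac Tk\,\cE(h),
\]
while \eqref{EqMass} gives
\[
\pi[h^2;\,|A|<k]=\sum_{A\in\Omega,\ |A|<k}\frac{(\pi(A)h(A))^2}{\pi(A)}
\le\frac{n^{2(k-1)}}{4}\,\pi[|h|]^2\le n^{2(k-1)} .
\]
So $(T/k,\,n^{2(k-1)})$ is admissible. Lemma \ref{LemDecay} with $J=n$ and
$b_k=2(k-1)\log(n)$ yields
\[
\tmix\le3T+1+n+T\,(1+2\log(n))\sum_{k=1}^n\frac1k\le Cn^3\log(n)^3 .
\]

\subsection{The Lower Bound}\label{SecLower}

We prove the stronger bound $\tmix\ge C^{-1}n^3\log(n)$. An irreducible, aperiodic,
reversible chain with relaxation time $\tau_{\mathrm{rel}}$ satisfies
$\tmix\ge(\tau_{\mathrm{rel}}-1)\log(2)$ \cite[Theorem 12.4]{LPW}, and
$\tau_{\mathrm{rel}}\ge\Var_\pi(f)/\cE(f)$ for every nonconstant $f$. We take
\[
f(A)=\log\max(1,\diam A),
\]
where the diameter refers to the graph distance $d$ of the torus.

The $n$ singletons have $f=0$. At least $n^2/4$ two-point sets have diameter at
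least $L/4$. By \eqref{EqMass}, each of these two families has probability at least
$C^{-1}$. Therefore $\Var_\pi(f)\ge C^{-1}\log(n)^2$.

At most $4|A|$ births are possible from $A$, and each increases the diameter by $0$
or $1$. A birth thus leaves $f$ unchanged if $|A|=1$, and changes it by at most
$1/\diam A$ otherwise. For $|A|\ge2$ we have
$|A|/(\diam A)^2\le\sum_{x,y\in A,\,x\ne y}d(x,y)^{-2}$. Two given sites are both
occupied with probability at most $Cp^2$, and at most $4r$ sites lie at distance
$r\ge1$ from a given site. Hence
\[
\cE(f)\le\frac{4p}{n}\sum_{x\ne y}\frac{Cp^2}{d(x,y)^2}\le Cn^{-3}\log(n).
\]
So $\tau_{\mathrm{rel}}\ge C^{-1}n^3\log(n)$, and the proof of Theorem
\ref{ThmMain} is complete. \qed

\section{Mixing at Smaller Scales: Proof of Theorem \ref{ThmSharp}}
\label{SecSharp}

The lower bound was proved in Section \ref{SecLower}. For the upper bound we need
better admissible pairs.

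\begin{prop}[Admissible Pairs from Boxes]\label{PropBoxes}
There is a constant $C_0=C_0(c)\ge4$ such that $(12T/m^4,\,e^{C_0m^3})$ is
admissible for every integer $1\le m\le L$.
\end{prop}

\begin{proof}
Note that $T\ge n^3\ge m^4$. Fix $h$ with $\pi[|h|]\le2$. For $1\le\ell\le L$, cut
$\mathbb{Z}_L$ into $\ell$ intervals of length $\lfloor L/\ell\rfloor$ or
$\lceil L/\ell\rceil$. Their products form a partition $\cB_\ell$ of $V$ into
$\ell^2$ boxes, each of size between $n/(4\ell^2)$ and $4n/\ell^2$.

For a box $B$, let $h_B$ be the conditional expectation of $h$ under $\pi$, given
$A\setminus B$ and given whether $A\cap B$ is empty. If $A\cap B$ is empty, then
$h_B=h$. Otherwise $A\cap B$ has conditional law $\pi_B$, and we can apply
Proposition \ref{PropWeighted} conditionally. Sum the result over $B\in\cB_\ell$.
Each birth is counted in at most one box, so
\begin{equation}\label{EqBoxes}
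\sum_{B\in\cB_\ell}\pi\big[\,|A\cap B|\,(h-h_B)^2\big]\le\frac{4T}{\ell^2}\,\cE(h).
\end{equation}
We use this inequality at two scales.

\smallskip
\emph{Coarse boxes.} Take $\ell=m$. By \eqref{EqMean} and Jensen's inequality,
$\pi[\,|A\cap B|\,h_B^2]\le(1+c)\pi[h^2]$. Since $h^2\le2(h-h_B)^2+2h_B^2$,
Inequality \eqref{EqBoxes} gives
\[
\pi[\,|A|\,h^2]\le\frac{8T}{m^2}\,\cE(h)+2(1+c)m^2\,\pi[h^2].
\]
With $K=4(1+c)m^2$, it follows that
\begin{equation}\label{EqCoarse}
\pi[h^2;\,|A|>K]\le\frac{2T}{m^4}\,\cE(h)+\frac12\,\pi[h^2].
\end{equation}

\smallskip
\emph{Fine boxes.} Take $\ell=\min(m^2,L)$. Let $O$ be the set of boxes of
$\cB_\ell$ that meet $A$, and let $\bar h=\pi[h\mid O]$. The Efron--Stein
inequality \cite[Theorem 3.1]{BLM} states that a square-integrable function $F$ of
independent variables $Y_1,\dots,Y_r$ satisfies
\[
\Var(F)\le\sum_{i}\mathbb{E}\big[(F-\mathbb{E}[F\mid Y_j,\ j\ne i])^2\big].
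\]
Given $O$, the sets $A\cap B$ with $B\in\cB_\ell$ are independent. Applying the
inequality conditionally, we get
\begin{equation}\label{EqFine}
\pi[(h-\bar h)^2]\le\sum_{B\in\cB_\ell}\pi[(h-h_B)^2]\le\frac{4T}{m^4}\,\cE(h).
\end{equation}
For $\ell=m^2$, the last step is \eqref{EqBoxes}, because $h=h_B$ unless
$|A\cap B|\ge1$. For $\ell=L$, the boxes are single sites and the sum is zero.

Consider a possible value of $O$ that consists of $j\le K$ boxes. It is produced by
at least $(n/(4\ell^2))^j$ configurations with one particle in each of these boxes.
By \eqref{EqMass}, its probability is at least
\[
e^{-2c}\Big(\frac{c}{4\ell^2}\Big)^j
\ge e^{-2c}\min\Big(1,\frac{c}{4m^4}\Big)^{K}\ge e^{-Cm^3}.
\]
As in Section \ref{SecProof}, this implies
$\pi[\bar h^2;\,|O|\le K]\le e^{Cm^3}\pi[|\bar h|]^2\le4e^{Cm^3}$. On the other
hand, Jensen's inequality and $|O|\le|A|$ give
$\pi[\bar h^2;\,|O|>K]\le\pi[h^2;\,|A|>K]$. Combining these two bounds with
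\eqref{EqCoarse} and \eqref{EqFine},
\[
\pi[h^2]=\pi[(h-\bar h)^2]+\pi[\bar h^2]
\le\frac{6T}{m^4}\,\cE(h)+\frac12\,\pi[h^2]+4e^{Cm^3}.
\]
Rearranging and choosing $C_0$ large enough proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Apply Lemma \ref{LemDecay} with $J=L$, $\tau_m=12T/m^4$ and $b_m=C_0m^3$. Its
hypotheses hold by Proposition \ref{PropBoxes} and because
$b_{L+1}\ge4L^3\ge2n\log(n)$. Since $b_{m+1}-b_m\le7C_0m^2$,
\[
\tmix\le T(C_0+3)+1+L+12T\sum_{m=1}^L\frac{1+7C_0m^2}{m^4}\le Cn^3\log(n).\qedhere
\]
\end{proof}

\end{document}
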